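# The read-k Chernoff bound from one application of AM–GM

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of the tail bound of Gavinsky, Lovett, Saks and Srinivasan for read-$k$ families, with the full Kullback–Leibler exponent. The proof applies the arithmetic–geometric mean inequality (AM–GM) once, to $r$ sampling experiments built from the tail event. It uses no entropy, no Hölder-type inequality and no induction on the number of variables.

## 1. The theorem and its known proofs

Let $X_1,\dots,X_m$ be independent random variables and let $X=(X_1,\dots,X_m)$. For $j\in[r]$, let $Y_j=f_j(X)$, where $f_j$ is a measurable $\{0,1\}$-valued function that depends only on the coordinates in a set $P_j\subseteq[m]$. The $Y_j$ form a *read-$k$ family* if each $i\in[m]$ lies in at most $k$ of the sets $P_j$. Put

$$
p_j=\mathbb E\,Y_j,\qquad p=\frac1r\sum_{j=1}^r p_j,\qquad
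D(q\|p)=q\ln\frac qp+(1-q)\ln\frac{1-q}{1-p}.
$$

We use the conventions $0\ln 0=0$ and $0^0=1$.

**Theorem** (Gavinsky, Lovett, Saks and Srinivasan [1]). *For every read-$k$ family and every $\varepsilon>0$,*

$$
\Pr\Big[\sum_j Y_j\ge (p+\varepsilon)r\Big]\le e^{-D(p+\varepsilon\|p)\,r/k},
\qquad
\Pr\Big[\sum_j Y_j\le (p-\varepsilon)r\Big]\le e^{-D(p-\varepsilon\|p)\,r/k}.
$$

If $p\pm\varepsilon$ lies outside $[0,1]$, the corresponding event is empty, so we disregard that case.

Two routes to the theorem are known; see the recent account of Saks, Srinivasan and Valieva [2, §1.2].

**Entropy.** The original proof [1] reduces to uniform variables on finite sets and derives a relative-entropy form of Shearer's lemma. It then uses data processing, joint convexity and monotonicity of relative entropy.

**Exponential moments.** The simplest previous proof that I know runs Chernoff's argument with Finner's inequality [3]. In the form needed, this says that nonnegative functions $g_j$ of the coordinates in $P_j$ satisfy

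$$
\mathbb E\prod_j g_j^{1/k}\le\prod_j(\mathbb E\,g_j)^{1/k}. \tag{F}
$$

Duppala, Li, Luque, Srinivasan and Valieva [4, Appendix A] present this route as a simplification of [1]. Wang, Guo and Ramon [5] had used it for weighted sums; see also Pelekis, Ramon and Wang [6]. The work lies in (F), which is proved by induction on $m$. Each step applies Hölder's inequality for $k$ functions, or equivalently Jensen's inequality for the geometric mean.

**What is new.** The contribution of this note is a direct proof that needs neither Shearer's lemma nor (F). Their place is taken by two identities, (1) and (2) below, which are read off from the definition of a sampling procedure. The proof covers both tails at once, unequal means, and arbitrary distributions of the $X_i$. The sampling procedure has been used in other contexts, credited in Section 4. No cited result is used in the proof.

## 2. The proof

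We may assume $k\le r$, since every family is read-$r$ and lowering $k$ strengthens the bound. By enlarging the sets $P_j$, we may assume that each $i$ lies in exactly $k$ of them.

Let $q=p\pm\varepsilon$, let $A$ be the set of inputs $x$ in the corresponding tail, and let $\alpha=\Pr[X\in A]$. We may assume $\alpha>0$. Then $0<p<1$, because otherwise $\sum_jY_j=pr$ almost surely.

Let $\mu=\mu_1\times\dots\times\mu_m$ be the law of $X$, and let $\nu$ be $\mu$ conditioned on $A$. We use the notation of discrete distributions, discarding values of probability zero. The paragraph after the proof gives the meaning of the same formulas for general distributions.

**The experiments.** For each $j\in[r]$, draw $x_1,\dots,x_m$ in order, by the following rule:

- if $i\in P_j$, draw $x_i$ afresh from $\mu_i$;
- if $i\notin P_j$, draw $x_i$ from the conditional law $\nu(x_i\mid x_{<i})$, or from $\mu_i$ if that law is undefined.

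Let $\nu_j$ be the law of the outcome. The coordinates that $f_j$ reads are independent draws from their original laws, so

$$
\mathbb E_{\nu_j}f_j=p_j. \tag{1}
$$

Fix $x\in A$. Coordinate $i$ contributes the factor $\mu_i(x_i)$ to exactly $k$ of the probabilities $\nu_j(x)$, and the factor $\nu(x_i\mid x_{<i})$ to the other $r-k$. Since $\mu(x)=\alpha\,\nu(x)$,

$$
\prod_{j=1}^r\nu_j(x)=\mu(x)^k\,\nu(x)^{r-k}=\alpha^k\,\nu(x)^r. \tag{2}
$$

**The weights.** Put $a=q/p$ and $b=(1-q)/(1-p)$. Let $g_j(x)=a$ if $f_j(x)=1$, and $g_j(x)=b$ otherwise. For $x\in A$ and $s=\sum_jf_j(x)$,

$$
\prod_{j=1}^r g_j(x)=a^sb^{r-s}\ \ge\ a^{qr}b^{(1-q)r}=e^{rD(q\|p)}. \tag{3}
$$

Indeed, in the upper tail $a>b$ and $s\ge qr$, while in the lower tail $a<b$ and $s\le qr$. (If $q\in\{0,1\}$, then $s=qr$.)

**AM–GM.** By (1), the average of $\mathbb E_{\nu_j}g_j$ over $j$ is $ap+b(1-p)=1$. Keeping only the terms with $x\in A$, and applying AM–GM followed by (2) and (3), we get

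$$
1=\sum_x\frac1r\sum_{j=1}^r\nu_j(x)g_j(x)
\ \ge\ \sum_{x\in A}\Big(\prod_{j=1}^r\nu_j(x)g_j(x)\Big)^{1/r}
\ \ge\ \alpha^{k/r}e^{D(q\|p)}\sum_{x\in A}\nu(x). \tag{4}
$$

The last sum is $1$. Hence $\alpha\le e^{-D(q\|p)\,r/k}$. $\qquad\blacksquare$

**The notation for general distributions.** Read each sum over $x$ as an integral against $\mu$, and each point probability as a density with respect to $\mu$ or $\mu_i$. Thus $\mu(x)=\mu_i(x_i)=1$ and $\nu(x)=\mathbf 1_A(x)/\alpha$. The conditional densities are

$$
\nu(x_i\mid x_{<i})=\frac{h_i}{h_{i-1}},\qquad\text{where}\quad
h_i(x_1,\dots,x_i)=\int\mathbf 1_A\,d\mu_{i+1}\cdots d\mu_m,
$$

and the ratio is taken to be $1$ when $h_{i-1}=0$. By Fubini's theorem each ratio is a probability density in $x_i$, so the experiments are defined and (1) holds. Also $\mu(A\cap\{h_i=0\})=\int_{\{h_i=0\}}h_i\,d\mu=0$. So for almost every $x\in A$ the ratios telescope to $h_m/h_0=\nu(x)$, and (2) holds. This is all that (4) needs.

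**Remark.** The proof also covers $[0,1]$-valued $f_j$. Take $g_j=af_j+b(1-f_j)$. The average of the $\mathbb E_{\nu_j}g_j$ is still $1$. Weighted AM–GM gives $g_j\ge a^{f_j}b^{1-f_j}$, so the first equality in (3) becomes "$\ge$". Nothing else changes.

## 3. Comparison with the simplest previous proof

With the same weights $g_j$, and with $D=D(q\|p)$, the exponential-moment proof can be compressed to

$$
\alpha
\ \overset{\text{Markov}}{\le}\ e^{-rD/k}\,\mathbb E\prod_jg_j^{1/k}
\ \overset{\text{(F)}}{\le}\ e^{-rD/k}\prod_j(\mathbb E\,g_j)^{1/k}
\ \overset{\text{AM–GM}}{\le}\ e^{-rD/k}.
$$

The two outer steps are routine and are already needed for independent $Y_j$. The first uses (3) and discards the complement of $A$. The last merges the means $p_j$ into their average. All the work caused by dependence is in the middle step. To make that step self-contained, one must prove Hölder's inequality for $k$ functions and then carry it through an induction over the $m$ variables.

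The proof in Section 2 uses only the inequalities from the two routine steps. Because AM–GM is applied pointwise to the numbers $\nu_j(x)g_j(x)$, it handles the dependence and the unequal means together. The read-$k$ hypothesis enters only through the count of factors in (2).

| Proof | Treatment of dependence | Convexity inequalities used |
|---|---|---|
| Entropy [1] | Shearer's lemma, transferred to relative entropy | Conditioning reduces entropy; data processing; joint convexity of $D$ |
| Exponential moments [4, 5] | Inequality (F), by induction on $m$ | Hölder or Jensen once per variable, then AM–GM |
| This note | Identities (1) and (2) | AM–GM, once |

## 4. Sources of the ideas

Conditioning on the tail event and enlarging the sets $P_j$ both come from [1]. The weights $a$ and $b$ are the usual likelihood ratios behind Chernoff's bound. Revealing the coordinates in a fixed order is also the idea of the chain-rule proof of Shearer's lemma, due to Llewellyn and Radhakrishnan (see [7]).

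In cryptography, the experiments $\nu_j$ are known as random-continuation or rejection-sampling attacks. They appear in Haitner and Omri [8] for two parties, and in Mahloujifar, Mahmoody and Mohammed [9] for general covering families. In our notation, the Boolean case of the result in [9] gives $\frac1r\sum_j\nu_j(A)\ge\alpha^{k/r}$, which is the unweighted form of the estimate in (4). Related telescoping factorisations are used by Carbery, Hänninen and Valdimarsson [10] for the Loomis–Whitney inequality, and by Alonso-Gutiérrez, Bernués, Brazitikos and Carbery [11] for Finner-type inequalities.

The observation added here is that experiment $j$ steers towards the tail event without changing the law of $f_j$. Weighting that experiment by $g_j$ therefore gives the full read-$k$ bound in one step. To my knowledge, this proof of the theorem has not appeared before.
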